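\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Short time decay of the Loschmidt echo in billiards without a cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Loschmidt echo of a deformed billiard has been argued to start as a Gaussian whose rate is the width of the local density of states (LDOS). We determine the short time decay rigorously for the hard-wall system, at high energy and for deformations of up to any fixed number of wavelengths. The mean loss of fidelity is fixed by the Fourier transform of the LDOS for every ensemble of states that fills an energy shell. This holds for all times short compared with the inverse width of the shell, and that threshold is sharp. Within this range an initial evolution of any duration, and hence the sub-Planck structure it creates, has no effect at leading order. The loss is a boundary integral of an explicit universal function, which crosses over from $t^{1/2}$ to $t$. In ergodic billiards the same law holds for almost every individual eigenstate. We also prove the Gaussian rate formula for the model with an energy cut-off, find when it fails, and show that the rate diverges with the cut-off.
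\end{abstract}

\maketitle

\section{INTRODUCTION}

The stability of a quantum evolution against errors in the Hamiltonian matters both for quantum information and for wave experiments in cavities. Following Peres \cite{peres}, it is quantified by the Loschmidt echo (LE)
\begin{equation}
M(t)=|m(t)|^2,\qquad m(t)=\langle\phi|e^{iHt}e^{-iH_0t}|\phi\rangle
\end{equation}
(we set $\hbar$ and twice the mass equal to 1). Its decay regimes are reviewed in Refs.~\cite{gorin,jp}. If $H-H_0$ has a finite variance $\tau^{-2}$ in the state $\phi$, the echo starts as $1-t^2/\tau^2$.

Wisniacki \cite{wis} examined this first stage in a deformed stadium, using a linearized Hamiltonian with an energy cut-off. By neglecting correlations he obtained $\tau^{-1}=\Gamma$, where $\Gamma$ is the dispersion of the local density of states (LDOS). His simulations confirmed this for generic deformations. For other deformations wave packets decayed more slowly, and a preliminary evolution for a time $T_0$ accelerated the decay. He ascribed part of this effect to the sub-Planck structures of Zurek \cite{zurek}. Jacquod, Adagideli and Beenakker \cite{jab} had argued semiclassically that such an acceleration is classical and belongs to the Lyapunov regime.

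Several things are known about true hard walls. Cohen, Barnett and Heller \cite{cbh} noted that the perturbation matrix is not banded and found inverse-square tails in the LDOS. Goussev {\it et al.} \cite{gwrj} obtained semiclassically an exponential decay for local deformations of chaotic billiards, with a rate given by a Struve function. Refs.~\cite{wav,koeber} give the corresponding LDOS width and a microwave test. For the ground state of a one-dimensional box, Granot and Marchewka \cite{gm} found $t^{3/2}$ and $t^{1/2}$ laws. Rigorous semiclassical treatments of wave packets \cite{bs,cr} assume smooth Hamiltonians. We know of no result that gives the short time echo of a two-dimensional billiard, or that decides when it depends on the initial state.

Here we settle both questions for wave numbers $k\to\infty$ and wall displacements $O(1/k)$. No correlations are dropped, and no expansion in the ratio of displacement to wavelength is made. Theorem~\ref{t1} shows that the LDOS determines the mean echo of every ensemble up to a sharp threshold time. Theorem~\ref{t2} evaluates the result for all times short compared with the time between bounces. The $t^{1/2}$ behavior and the Struve rate appear as two limits of one formula. Theorem~\ref{t3} proves $\tau^{-1}=\Gamma$ in the cut-off model, with an error bound and without any genericity assumption.

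Section~\ref{model} describes the system and two estimates on waves near a wall, whose proofs are in the appendices. The theorems are derived in Sec.~\ref{short}. In Sec.~\ref{states} they are applied to eigenfunctions, Gaussian packets and evolved packets. Section~\ref{final} concludes.

\section{MODEL SYSTEM: DEFORMED HARD-WALL BILLIARDS}
\label{model}

Let $\Omega$ be a bounded planar domain of area $A$. Its boundary consists of finitely many arcs, smooth up to their ends, which meet at interior angles in $(0,\pi]$. We call $\Sigma$ the set of meeting points. The desymmetrized stadium is an example, but chaos is not assumed. The deformed billiard $\Omega'$ has the wall
\begin{equation}
{\bf r}(s)={\bf r}_0(s)+a(s)\,{\bf n}(s),\qquad a(s)=\delta\, z(s),
\end{equation}
where $s$ is the arc length and ${\bf n}$ the outward normal. The profile $z$ is smooth on each closed arc and continuous where two arcs are tangent. At a corner the displaced arcs are continued or shortened until they meet. This includes the cosine deformations of Ref.~\cite{wis}.

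Throughout, $k$ is large and $0<\delta\le K/k$, with $K$ fixed but arbitrary. Constants $C$ depend only on $\Omega$, $z$, $K$ and fixed auxiliary cut-offs. We write $x\ll y$ for $x/y\to0$, and $x_\pm=\max(\pm x,0)$.

$H_0$ and $H$ are the operators $-\Delta$ on $\Omega$ and $\Omega'$ with Dirichlet conditions. Their real eigenfunctions are $\phi_\mu$ and $\phi'_\nu$, with energies $k_\mu^2$ and $q_\nu^2$. All wave functions are extended by zero to the plane, and $e^{iHt}$ annihilates the part of a state outside $\Omega'$. This is the hard-wall convention of Ref.~\cite{cbh}, in which $M(0)$ can be slightly less than 1.

A {\it shell} is a set $I$ of $N$ eigenstates with $k\le k_\mu\le k+w$, where $1\le w\le k/2$. Its projector is $\Pi$. We call the shell {\it full} if it contains all such states and $\ln k\ll w\ll k$. Weyl's law with Courant's remainder $O(k\ln k)$ \cite{courant} then gives $N\simeq Akw/2\pi$.

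An {\it ensemble} is any probability distribution of normalized states with
\begin{equation}
\overline{|\phi\rangle\langle\phi|}=\Pi/N .
\label{ens}
\end{equation}
The LDOS $\rho$ of the shell is the measure that puts the weight $|\langle\phi'_\nu,\phi_\mu\rangle|^2/N$ at $\omega=q_\nu^2-k_\mu^2$, for all $\mu\in I$ and all $\nu$.

For $f$ and $g$ in the domains of $H_0$ and $H$, Green's formula gives
\begin{align}
\B(g,f)&\equiv\langle Hg,f\rangle-\langle g,H_0f\rangle\nonumber\\
&=\oint_{\partial\Omega}\bar g\,\partial_nf-\oint_{\partial\Omega'}f\,\partial_n\bar g .
\label{green}
\end{align}
In particular $\B(\phi'_\nu,\phi_\mu)=\omega\langle\phi'_\nu,\phi_\mu\rangle$. This identity was used numerically in Ref.~\cite{barnett}.

For $1\le w\le q$, call $f$ a {\it $(q,w)$-mode} of either billiard if it lies in the domain of that Hamiltonian and satisfies $\|f\|\le1$ and $\|(\Delta+q^2)f\|\le3qw$ there. Any normalized superposition of eigenfunctions with wave numbers within $w$ of $q$ is such a mode.

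\begin{lemma}\label{l1}
A $(q,w)$-mode of $\Omega$ satisfies
\begin{equation}
\|\partial_nf\|^2_{\partial\Omega}+\delta^{-2}\|f\|^2_{\partial\Omega'}+\delta^{-3}\|f\|^2_{\Omega\setminus\Omega'}\le Cq^2w ,
\label{wall}
\end{equation}
and the same holds with $\Omega$ and $\Omega'$ exchanged. For $f=\phi_\mu$, $\mu\in I$, the part of the left side coming from the $\epsilon$-neighborhood $\Sigma_\epsilon$ of $\Sigma$ is at most $C\epsilon^{-1}k^2\int_{\Sigma_{C\epsilon}}\phi_\mu^2+C_\epsilon k$.
\end{lemma}

The bound on the first term is known \cite{bh}. Inserting Eq.~(\ref{wall}) in Eq.~(\ref{green}) and maximizing over $g$ in a unit window, we get
\begin{equation}
\sum_{n-1\le q_\nu<n}|\B(\phi'_\nu,f)|^2\le C\delta^2k^2w\,n^2,\quad n=1,2,\dots
\label{unit}
\end{equation}
for every $(k,w)$-mode $f$. Again the two billiards may be exchanged.

We also need the leading behavior near a smooth part of the wall. There we use coordinates $(s,Y)$, with $Y$ the depth along $-{\bf n}$ measured from the wall of the billiard in question. We write $u=\partial_Yf|_{Y=0}$, $D=-i\partial_s$ and $\sinc x=x^{-1}\sin x$. Let $\chi(s)$ be a smooth cut-off vanishing near $\Sigma$. Cutting the boundary open at $\Sigma$ (with a point added on any smooth closed component), we regard $\chi u$ as a function on the line. Let $\Theta$ be a smooth compactly supported function equal to 1 near $[-1,1]$.

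\begin{lemma}\label{l2}
Let $q\to\infty$ with $q\delta$ bounded and $w\ll q$. In either billiard the following holds.

(i) For a $(q,w)$-mode $f$ and fixed $R$,
\begin{equation}
\frac{\chi f(s,Y)}{Y}=\sinc\!\big(Y\sqrt{q^2-D^2}\big)\Theta(D/q)\chi u+e(s,Y),
\end{equation}
where $\sup_{0\le Y\le R/q}|e|$ has norm $O(q^{1/2}w)$ in $L^2(ds)$.

(ii) If also $w\to\infty$, the eigenfunctions with wave numbers in $[q,q+w]$ satisfy
\begin{equation}
\sum_\nu|\langle u_\nu,g\rangle|^2=\frac{2qw}{\pi}\Big[\langle g,(q^2-D^2)_+^{1/2}g\rangle+o(q)\Big],
\label{compl}
\end{equation}
uniformly for $\|g\|\le1$ supported at a fixed distance from $\Sigma$.
\end{lemma}

Part (ii) is a version of the completeness of boundary functions \cite{bfss,hhhz}, and is close to Vodev's approximation of the Dirichlet-to-Neumann map \cite{vodev}. We include a proof because we need it with corners and uniformly in $\delta$.

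\section{SHORT TIME DECAY FROM THE LOCAL DENSITY OF STATES}
\label{short}

The quantity that takes the place of $\Gamma^2t^2$ is
\begin{equation}
\Lambda(t)=2-2\re\int e^{i\omega t}\rho(d\omega).
\end{equation}
Its natural size turns out to be
\begin{equation}
\E(t)=\delta^2k^2\big(\delta+\sqrt t+kt\big).
\end{equation}
To see the upper bound, put $U=e^{iHt}e^{-iH_0t}$ and write $(1-U)\phi_\mu=b_\mu+\psi_\mu$. Here $b_\mu$ is the part of $\phi_\mu$ outside $\Omega'$, and
\[
\psi_\mu=\sum_\nu\frac{1-e^{i\omega t}}{\omega}\,\B(\phi'_\nu,\phi_\mu)\,\phi'_\nu .
\]
Then
\begin{equation}
\Lambda=\frac1N\sum_{\mu\in I}\big(2\|b_\mu\|^2+\|\psi_\mu\|^2\big).
\label{split}
\end{equation}
Lemma~\ref{l1} gives $\|b_\mu\|^2\le C\delta^3k^2$. For $t\le1/k$, Eq.~(\ref{unit}) gives
\begin{align}
\|\psi_\mu\|^2&\le C\delta^2k^2\sum_nn^2\min\{t^2,(n^2-k_\mu^2)^{-2}\}\nonumber\\
&\le C\delta^2k^2(\sqrt t+kt).
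\label{apriori}
\end{align}
(Split the sum at $|n-k_\mu|=1/kt$ if $k^2t\ge1$, and at $n=3/\sqrt t$ otherwise.) Hence $\|(1-U)\phi_\mu\|^2\le C\E$ and $\Lambda\le C\E$.

\subsection{Dependence on the initial state}

\begin{theorem}\label{t1}
(a) For every shell, every ensemble and $0\le t\le1/kw$,
\begin{equation}
0\le\Lambda(t)-[1-\bar M(t)]\le C\Big(\sqrt{kwt}+\frac wk\Big)\E(t).
\label{indep}
\end{equation}
(b) For a full shell and $1/kw\ll t\le1/k$, there is an ensemble with $1-\bar M(t)=o(\E(t))$.
\end{theorem}

We first bound the weight that a state has outside a window of the other Hamiltonian. Let $f$ be a $(k,w)$-mode of one billiard. Let $Q$ project on the eigenfunctions of the other with wave numbers within $d$ of $k$, where $w\le d\le k$. Then
\begin{equation}
\|(1-Q)f\|^2\le Cw/d .
\label{leak}
\end{equation}
Indeed, taking $f$ in $\Omega$ for definiteness,
\[
\langle\phi'_\nu,f\rangle=\frac{\B(\phi'_\nu,f)+\langle\phi'_\nu,(H_0-k^2)f\rangle}{q_\nu^2-k^2}.
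\]
We square and sum over $|q_\nu-k|>d$. By Eq.~(\ref{unit}) the first term contributes at most $Cw\sum_n(|n-k|+d)^{-2}\le Cw/d$. The second contributes at most $Cw^2/d^2$. The part of $f$ outside $\Omega'$ adds $C\delta^3k^2w\le Cw/k$. This proves Eq.~(\ref{leak}).

{\it Proof of (a).} We have $1-|m|^2=2-2\re m-|1-m|^2$. By Eq.~(\ref{ens}) the mean of $2-2\re m$ is $\Lambda$. Also $|1-m|\le\|\Pi(1-U)\phi\|$, so
\begin{equation}
\Lambda-(1-\bar M)=\overline{|1-m|^2}\le\frac1N\sum_{\mu\in I}\|\Pi(1-U)\phi_\mu\|^2 .
\end{equation}
The right side no longer depends on the ensemble. With $Q$ as above for $H$, we have $Qb_\mu=0$ and
\[
\|\Pi(1-U)\phi_\mu\|\le\|Q\psi_\mu\|+\|\Pi(1-Q)\|\,\|(1-U)\phi_\mu\| .
\]
Equation (\ref{unit}) gives $\|Q\psi_\mu\|^2\le Ct^2\delta^2k^4d\le Ckdt\,\E$. By Eq.~(\ref{leak}) the square of the last term is at most $C(w/d)\E$. The choice $d=\min\{k,w/\sqrt{kwt}\}$ yields Eq.~(\ref{indep}). \hfill$\square$

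{\it Proof of (b).} On the shell, write $\Pi U\Pi=ZX$ with $Z$ unitary and $0\le X\le1$. Take as ensemble an orthonormal eigenbasis of $Z$, with equal weights. Its members have $|m|=\langle X\rangle\ge\langle X^2\rangle$. Therefore
\begin{align*}
1-\bar M&\le\frac2N\sum_{\mu\in I}\big(1-\|\Pi U\phi_\mu\|^2\big)\\
&=\frac2N\sum_{\mu\in I}\big(\|b_\mu\|^2+\|(1-\Pi)(b_\mu+\psi_\mu)\|^2\big).
\end{align*}
Here $\|b_\mu\|^2=o(\E)$, because $\delta\ll kt$.

Put $L=kwt\to\infty$, $w_1=wL^{-1/2}\ge1$ and $d=wL^{-1/4}$. By Eq.~(\ref{unit}), the components of $\psi_\mu$ with $|q_\nu-k_\mu|>w_1$ have total weight at most $C\delta^2k^2/w_1\le CL^{-1/2}\E$. Suppose $k_\mu$ is farther than $d$ from the ends of the shell. Then Eq.~(\ref{leak}), with the billiards exchanged, shows that the rest of $\psi_\mu$ has weight at most $CL^{-1/4}\E$ outside the shell. By Weyl's law the other $\mu$ form a vanishing fraction of $I$, and each contributes $O(\E)$. \hfill$\square$

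\subsection{The decay law}

We now evaluate $\Lambda$. Call a sequence of shells with $w\ll k$ {\it equidistributed} if two conditions hold. First, $N^{-1}\sum_I\phi_\mu^2$ tends weakly to $1/A$. Second, for all cut-offs $\chi$ as above and all smooth compactly supported $\beta$,
\begin{equation}
\frac1{Nk^2}\sum_{\mu\in I}\langle\chi u_\mu,\beta(D/k)\chi u_\mu\rangle\to\int\chi(s)^2\beta(\eta)\,d\lambda ,
\label{equi}
\end{equation}
where
\[
d\lambda=\frac{2c}{\pi A}\,ds\,d\eta,\qquad c=\sqrt{1-\eta^2},\qquad|\eta|\le1 .
\]

Full shells are equidistributed in every billiard. The first condition follows from the local Weyl law $\sum_{k_\mu\le k}\phi_\mu^2=k^2/4\pi+O(k)$, which is uniform on compact subsets of $\Omega$ \cite{horm}, and from normalization. For the second, Eq.~(\ref{compl}) determines the operator $\sum_I|\chi u_\mu\rangle\langle\chi u_\mu|$ up to $o(k^2w)$ in norm. On a bounded interval $\beta(D/k)$ has trace norm $O(k)$. The trace of their product is therefore $\pi^{-2}k^3w\int\chi^2\beta c\,ds\,d\eta+o(k^3w)$, which gives Eq.~(\ref{equi}).

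Define
\begin{align}
F(\alpha,\theta)={}&\frac4\pi\int_{-1}^1d\eta\,c\,\bigg[\int_0^{\alpha_-}\frac{\sin^2cy}{c^2}\,dy\nonumber\\
&+\frac2\pi\int_0^\infty d\kappa\,W\,\frac{1-\cos[(\kappa^2-c^2)\theta]}{(\kappa^2-c^2)^2}\bigg],
\label{F}
\end{align}
with
\[
W=\begin{cases}\sin^2(\alpha\kappa),&\alpha\ge0,\\ (\kappa/c)^2\sin^2(\alpha c),&\alpha<0.\end{cases}
\]

\begin{theorem}\label{t2}
Along equidistributed shells, for any $\delta\le K/k$ and any $0\le t\ll1/k$,
\begin{equation}
\Lambda(t)=\frac1{kA}\oint F\big(k\delta z(s),k^2t\big)\,ds+o(\E(t)).
\label{law}
\end{equation}
If $z<0$ somewhere, the main term is at least $\E/C$, so the relative error tends to zero.
\end{theorem}

The last condition is met by every nonzero deformation that preserves the area to first order.

{\it Proof.} We begin with the tails of the LDOS. Fix $\epsilon$ and $R$, and let $\epsilon k\le q\le R/\delta$ and $1\ll v\ll k$. For the interval $\mathcal J=[q^2-k^2,(q+v)^2-k^2]$ we claim that
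\begin{equation}
\frac1{|\mathcal J|}\int_{\mathcal J}\omega^2\rho(d\omega)=S(q^2-k^2)+o(\delta^2k^2q)
\label{tail}
\end{equation}
uniformly in $q$, where
\begin{equation}
S(\omega)=\frac{k^2}\pi\int a^2p'\sinc^2(a_-p)\sinc^2(a_+p')\,d\lambda ,
\label{S}
\end{equation}
$p=kc$ and $p'=(p^2+\omega)_+^{1/2}$.

For each $\mu$ the interval $\mathcal J$ selects a window of wave numbers $q_\nu$. Its position and width are $q$ and $v$, up to factors $1+o(1)$. We need the sum of $|\B(\phi'_\nu,\phi_\mu)|^2$ over this window. It equals the maximum of $|\B(f,\phi_\mu)|^2$ over normalized $f$ in the window.

Insert a factor $\chi^2$ in the integrals of Eq.~(\ref{green}), with $\chi=1$ outside $\Sigma_{\epsilon'}$. By Lemma~\ref{l1} and the first equidistribution condition, the maximum of the omitted part has mean square at most $[C\epsilon'+o(1)]\delta^2k^2q^2v$. We let $\epsilon'\to0$ at the end.

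The first integral in Eq.~(\ref{green}) lives where $a>0$, and the second where $a<0$. Up to a factor $1+O(\delta)$ in the integrand, they combine into
\[
-\int a\,\frac{\chi\bar f(s,a_+)}{a_+}\,\frac{\chi\phi_\mu(s,a_-)}{a_-}\,ds .
\]
Each function is written in its own coordinates, and a quotient at zero means the derivative. By Lemma~\ref{l2}(i) this equals $-\langle u,g_\mu\rangle+o(\delta kq\sqrt v)$, where $u$ belongs to $f$ and
\begin{align*}
g_\mu&=\chi\,\mathcal S_+^\dagger\,a\,\mathcal S_-\,\chi u_\mu,\\
\mathcal S_-&=\sinc\big(a_-\sqrt{k^2-D^2}\big)\Theta(D/k),\\
\mathcal S_+&=\sinc\big(a_+\sqrt{q^2-D^2}\big)\Theta(D/q).
\end{align*}
The operators $\mathcal S_\pm$ are defined by their norm convergent power series, with the powers of $a_\pm$ on the left. Since $\|g_\mu\|\le C\delta k$, Lemma~\ref{l2}(ii) gives for the window sum
\[
\frac{2qv}\pi\langle g_\mu,(q^2-D^2)_+^{1/2}g_\mu\rangle+o(\delta^2k^2q^2v).
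\]

After scaling out $\delta$ and $q$, every factor here is a norm limit of sums of products of smooth functions of $s$ and of $D/k$. The approximation is uniform because $k/q$, $k\delta$ and $q\delta$ are bounded. Such functions commute up to $O(1/k)$. By Eq.~(\ref{equi}), the mean over $\mu$ is thus obtained by replacing $D$ with $k\eta$ and integrating against $k^2d\lambda$. As $|\mathcal J|\simeq2qv$, this proves Eq.~(\ref{tail}).

The same cut-off and Lemma~\ref{l2}(i), applied to $\int ds\int_0^{a_-}\phi_\mu^2\,dY$, give
\[
\frac1N\sum_{\mu\in I}\|b_\mu\|^2=k^2\!\int\! d\lambda\int_0^{a_-}\!\frac{\sin^2pY}{p^2}dY+o(\delta^3k^2).
\]
Through Eq.~(\ref{split}) this yields the first term of $F$.

The remaining part of $\Lambda$ is $\int h\,\omega^2\rho(d\omega)$, with $h=2(1-\cos\omega t)/\omega^2$. We show that it equals $\int hS\,d\omega+o(\E)$. Since $S(q^2-k^2)\le C\delta^2k^2q$, both integrals can be estimated as in Eq.~(\ref{apriori}). If $t\le\epsilon\delta^2$, both are $O(\sqrt\epsilon\,\E)$.

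Otherwise we discard the regions $|\omega|>1/\epsilon t$ and $k^2+\omega<\epsilon^2k^2$, which by the same estimate cost $O(\sqrt\epsilon\,\E)$. What is left has
\[
\epsilon k\le q\le q_{\max}=k+(\epsilon t)^{-1/2}\le(K+1/\epsilon)/\delta ,
\]
and $q_{\max}t\to0$. Divide it into windows with $v\to\infty$ so slowly that $q_{\max}vt\to0$. Across each window $h$ varies by $o(t^2)$ and $S$ by $o(\delta^2k^2q)$. By Eq.~(\ref{tail}) the total error is $o(t^2\delta^2k^2q_{\max}/\epsilon t)=o(\E)$. Now let $\epsilon\to0$. The substitution $\omega=k^2(\kappa^2-c^2)$ turns $\int hS\,d\omega$ into the second term of $F$.

For the lower bound, let $\alpha<0$ be bounded. Keep in Eq.~(\ref{F}) only a fixed interval of small positive $c$ on which $|\alpha|c\le1$. There $W\ge\alpha^2\kappa^2/2$. The integral of $\kappa^2$ against the kernel in Eq.~(\ref{F}) is positive, of order $\sqrt\theta$ at small $\theta$, and of order $\theta$ at large $\theta$. Hence $F\ge\alpha^2(|\alpha|+\sqrt\theta+\theta)/C$, as required. \hfill$\square$

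\subsection{The Gaussian law and the cut-off}

For hard walls $\Gamma^2=\int\omega^2\rho(d\omega)$ is infinite as soon as $z>0$ somewhere. Indeed, $u_\mu$ cannot vanish on an arc, by unique continuation. So $\phi_\mu$ has a kink inside $\Omega'$ and is not in the domain of $H$.

The model of Ref.~\cite{wis} avoids this divergence. It replaces $H$ by $H_0+V$, with the first order boundary matrix elements multiplied by a Gaussian,
\begin{equation}
V_{\mu\nu}=-\delta\,e^{-2(k_\mu^2-k_\nu^2)^2/E_b^2}\oint z\,u_\mu u_\nu\,ds .
\end{equation}
In this model $\tau^{-2}=\langle V^2\rangle-\langle V\rangle^2$ and $\Gamma^2=N^{-1}\sum_{\mu\in I}\sum_\nu V_{\mu\nu}^2$.

\begin{theorem}\label{t3}
For a full shell, $z\not\equiv0$ and $k\ll E_b\ll k^2$,
\begin{equation}
\Gamma^2=[1+o(1)]\,\frac{4\delta^2k^3E_b}{3\pi^{3/2}A}\oint z^2ds .
\label{gamma}
\end{equation}
Every ensemble satisfies
\begin{equation}
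0\le1-\overline{\tau^{-2}}/\Gamma^2\le Ckw/E_b .
\label{taugamma}
\end{equation}
If $E_b\ll kw$, some ensemble has $\overline{\tau^{-2}}=o(\Gamma^2)$.
\end{theorem}

{\it Proof.} Repeat the derivation of Eq.~(\ref{tail}) in $\Omega$, with $g_\mu=\chi^2au_\mu$. For $|\omega|\ll k^2$ it gives the squared boundary integrals the mean density $8\delta^2k^3\oint z^2ds/(3\pi^2A)$ per unit $\omega$. We use windows with $1\ll v\ll E_b/k$, and bound the far tails of the Gaussian by Lemma~\ref{l1}. The integral $\int e^{-4\omega^2/E_b^2}d\omega=\sqrt\pi E_b/2$ then gives Eq.~(\ref{gamma}).

By Eq.~(\ref{ens}), $\overline{\langle V^2\rangle}=\Gamma^2$. By Lemma~\ref{l1},
\[
\overline{\langle V\rangle^2}\le\overline{\|\Pi V\phi\|^2}=\frac1N\sum_{\mu,\nu\in I}V_{\mu\nu}^2\le C\delta^2k^4w ,
\]
which proves Eq.~(\ref{taugamma}).

For an eigenbasis of $\Pi V\Pi$ the first inequality is an equality, so $\overline{\tau^{-2}}=N^{-1}\sum_{\mu\in I,\nu\notin I}V_{\mu\nu}^2$. Choose $E_b/k\ll d\ll w$. By Lemma~\ref{l1} each row of this sum is $O(\Gamma^2)$. It is $o(\Gamma^2)$ if $k_\mu$ is farther than $d$ from the ends of the shell, and the other rows form a vanishing fraction. \hfill$\square$

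Thus $\tau^{-1}=\Gamma$ holds in mean square for every deformation once the band is much wider than the shell. The common value, however, grows as $E_b^{1/2}$ and is set by the cut-off.

\section{RESULTS FOR DIFFERENT INITIAL STATES}
\label{states}

We return to hard walls and assume that $z<0$ somewhere.

\subsection{Eigenfunctions of $H_0$}

A single eigenstate is a shell with $N=w=1$. Applying Theorem~\ref{t1}(a) to each member of a full shell, and then Theorem~\ref{t2}, we find that in every billiard of our class
\begin{equation}
1-\bar M(t)=\frac{1+o(1)}{kA}\oint F\big(k\delta z(s),k^2t\big)\,ds
\label{main}
\end{equation}
for all $0\le t\ll1/k$.

If the billiard is ergodic, as the stadium is, no average is needed. Along a subsequence of density one, $\phi_\mu^2$ tends weakly to $1/A$ \cite{zz}, and Eq.~(\ref{equi}) holds with $N=1$ (Theorem 1.1 of Ref.~\cite{hz}). So Eq.~(\ref{main}) holds for the individual eigenstates of that subsequence.

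Equation (\ref{F}) contains three regimes. For $k\delta\ll1$ and $t\ll\delta^2$ its first term dominates. The loss is then the constant $(2k^2\delta^3/3A)\oint z_-^3ds$, due to the part of the state cut off by the wall.

For $k\delta\ll1$ and $t\gg\delta^2$ we may put $W=\alpha^2\kappa^2$. All shapes and deformations then fall on one curve,
\begin{align}
1-\bar M&\simeq\frac{k\delta^2}A\,F_0(k^2t)\oint z^2ds,\\
F_0(\theta)&=\frac8{\pi^2}\int_{-1}^1\!d\eta\,c\int_0^\infty\!d\kappa\,\kappa^2\,\frac{1-\cos[(\kappa^2-c^2)\theta]}{(\kappa^2-c^2)^2}.\nonumber
\end{align}
Since $\int_0^\infty\kappa^{-2}(1-\cos\kappa^2)\,d\kappa=\sqrt{\pi/2}$, the second regime is
\begin{equation}
1-\bar M\simeq\frac{k^2\delta^2}A\sqrt{\frac{8t}\pi}\oint z^2ds,\qquad\delta^2\ll t\ll k^{-2}.
\label{sqrt}
\end{equation}
This is the two-dimensional, high energy counterpart of the $t^{1/2}$ law of Ref.~\cite{gm}.

For $\theta\to\infty$ the kernel in Eq.~(\ref{F}) concentrates at $\kappa=c$ with weight $\pi\theta/2c$. Moreover $\int_{-1}^1\sin^2(\alpha c)\,d\eta=\frac\pi2{\bf H}_1(2\alpha)$, where ${\bf H}_1$ is the Struve function. For any $k\delta\le K$ the third regime is therefore
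\begin{equation}
1-\bar M\simeq\frac{2kt}A\oint{\bf H}_1(2k\delta z)\,ds,\qquad k^{-2}\ll t\ll k^{-1}.
\label{linear}
\end{equation}
The coefficient agrees with the semiclassical rate of Ref.~\cite{gwrj}. That rate thus sets in at $t\sim k^{-2}$, long before a typical trajectory has bounced, and its initial value does not require chaos. None of the three regimes is quadratic in $t$.

\subsection{Gaussian wave packets}

Let $g_{{\bf r},{\bf p}}$ be normalized Gaussian packets of width $\sigma$. Take the states $\Pi g/\|\Pi g\|$ for a full shell, with $({\bf r},{\bf p})$ drawn from the density $\|\Pi g\|^2/[(2\pi)^2N]$. The packets resolve the identity, so this is an ensemble.

The projection is harmless when $1/w\ll\sigma\ll1$. Consider a packet centered inside $\Omega$ at more than $L\sigma$ from the wall, with $|{\bf p}|$ inside the shell at more than $L/\sigma$ from its ends. After a smooth truncation it is a $(|{\bf p}|,C/\sigma)$-mode, so $\|(1-\Pi)g\|\le C/L$. For slowly growing $L$ these packets occupy the phase space volume $(2\pi)^2N[1+o(1)]$, and hence carry almost all the probability.

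By Theorems~\ref{t1}(a) and \ref{t2}, their mean echo obeys Eq.~(\ref{main}) for $t\ll1/kw$. In this range localized packets decay on average exactly as eigenstates do, whatever the profile $z$. For general ensembles the range cannot be enlarged. When $1/kw\ll t\ll1/k$, eigenstates still obey Eq.~(\ref{main}), while the ensemble of Theorem~\ref{t1}(b) has the same LDOS and a negligible loss.

\subsection{Evolved wave packets}

The operator $e^{-iH_0T_0}$ commutes with $\Pi$, so it maps ensembles to ensembles. The bound in Eq.~(\ref{indep}) is the same for all of them. Writing $\bar M_{T_0}$ for the mean echo after a preparation time $T_0$, we obtain for $t\ll1/kw$
\begin{equation}
\sup_{T_0}\left|\frac{1-\bar M_{T_0}(t)}{1-\bar M_0(t)}-1\right|\le C\Big(\sqrt{kwt}+\frac wk\Big).
\end{equation}
The supremum includes times beyond the Ehrenfest and Heisenberg times. Neither classical stretching nor sub-Planck structure can change the mean short time decay at leading order. Equation (\ref{taugamma}) gives the same conclusion in the cut-off model when $E_b\gg kw$.

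This does not conflict with the simulations of Ref.~\cite{wis}. They used $E_b\approx3k$ and packets with $1/\sigma\approx6$, so the energy spread of the packets exceeded the band. That is the side of the threshold on which Theorem~\ref{t3} allows the rate to depend on the state.

\section{FINAL REMARKS}
\label{final}

The link between the short time echo and the LDOS proposed in Ref.~\cite{wis} survives for hard walls, but through the tails of the LDOS, Eq.~(\ref{S}), since its dispersion is infinite. The resulting law, Eq.~(\ref{main}), depends on the billiard only through its area and the displacement of its wall. Correlations in the initial state are negligible for every ensemble precisely when $t$ is short compared with the inverse energy width of the shell.

The results have three limitations. For wave packets they concern ensemble means, since the loss of a single packet depends on its distance from the wall. Theorem~\ref{t2} gives no rate of convergence. Displacements of a growing number of wavelengths, and times of many bounces, where the Lyapunov regime appears, are not covered.

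\appendix

\section{PROOF OF LEMMA \ref{l1}}

Put $r=-(\Delta+q^2)f$. Let ${\bf X}$ be a real Lipschitz vector field and $h$ a real function with Lipschitz gradient. Multiplying $\bar r$ by $2{\bf X}\cdot\nabla f+hf$ and integrating gives Rellich's identity, which is valid in Lipschitz domains \cite{rellich}:
\begin{align}
\oint({\bf X}\cdot{\bf n})&|\partial_nf|^2=\re\int\Big[2\,\partial_iX_j\,\partial_i\bar f\,\partial_jf-\tfrac12\Delta h\,|f|^2\nonumber\\
&-(\nabla\cdot{\bf X}-h)\big(|\nabla f|^2-q^2|f|^2\big)\nonumber\\
&-\bar r\,(2{\bf X}\cdot\nabla f+hf)\Big].
\label{rel}
\end{align}
For a mode, $\|\nabla f\|\le2q$. Take $h=0$ and a fixed smooth ${\bf X}$ with ${\bf X}\cdot{\bf n}\ge1$ on both walls. This gives $\|\partial_nf\|^2\le Cq^2w$.

For the other two terms, cover $\partial\Omega$ by finitely many patches. Because the angles do not exceed $\pi$, the wall in each patch is contained in one or two curves of bounded curvature, with $\Omega$ on one side of each. Let $y$ be the signed distance to such a curve, positive on the side of $\Omega$. Choose $\ell=C\delta$ such that both billiards lie in $y\ge-\ell$ and the displaced curve lies in $|y|\le\ell$. With $x=y+2\ell$ and a cut-off $\zeta$ for the patch, set
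\[
{\bf X}=\zeta^2(1-\ell/x)\nabla y,\qquad h=\zeta^2\ell/x^2 .
\]
Since $x\ge\ell$ in both billiards,
\begin{gather*}
\partial_iX_j=h\,\partial_iy\,\partial_jy+O(1),\qquad\nabla\cdot{\bf X}-h=O(1),\\
\Delta h=6\zeta^2\ell x^{-4}+O(x^{-2}),\qquad h=O(1/x).
\end{gather*}
Along the normals we have Hardy's inequalities
\[
\int\frac{|f|^2}{x^2}\le4\int|\partial_yf|^2,\qquad\int\frac{|f|^2}{x^4}\le\frac49\int\frac{|\partial_yf|^2}{x^2}.
\]
The first one, together with the bound on $\partial_nf$, reduces Eq.~(\ref{rel}) to
\[
\int\zeta^2\ell\,\big(2x^{-2}|\partial_yf|^2-3x^{-4}|f|^2\big)\le Cq^2w .
\]
Apply the second one to $\zeta f$ times the square root of the Jacobian. As $3\cdot\frac49<2$, the negative term is absorbed, at the cost of $C\int\ell x^{-2}|f|^2\le Cq$. Hence
\[
\int_{|y|\le\ell}\zeta^2|\partial_yf|^2\le C\delta q^2w .
\]
In this layer $|f(s,y)|^2\le2\ell\int_{-\ell}^{\ell}|\partial_yf|^2dy$, because $f$ vanishes at $y=-\ell$. The layers contain both walls and the region between them, so Eq.~(\ref{wall}) follows.

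For the local statement $r=0$. We repeat both steps with cut-offs on the scale $\epsilon$ around $\Sigma$. The errors are then bounded by $C\epsilon^{-1}\int_{\Sigma_{C\epsilon}}(|\nabla\phi_\mu|^2+k^2\phi_\mu^2)+C_\epsilon k$. The gradient is removed by the identity $\int\zeta|\nabla\phi_\mu|^2=\int(k_\mu^2\zeta+\frac12\Delta\zeta)\phi_\mu^2$. \hfill$\square$

\section{PROOF OF LEMMA \ref{l2}}

In a strip along a smooth part of either wall,
\[
\Delta=\partial_Y^2-DGD+O(\delta)\,\partial^2+O(1)\,\partial ,
\]
where $G(s,Y)=1+O(Y)$ is smooth and real, and $\delta=O(1/q)$. We extend $G$ smoothly to all $s$ and put $\mathcal A=q^2-DGD$. If $\beta$ is smooth and constant outside a compact set, then $\|[\beta(D/q),G]\|=O(1/q)$. Let $\chi_0(Y)$ be a cut-off equal to 1 near 0 and vanishing for $Y\ge Y_0$. In this appendix primes denote $\partial_Y$.

{\it Part (i).} Local elliptic regularity gives $\|\partial^jf\|=O(q^j)$ in the strip, for $j\le2$. Thus $\psi=\chi\chi_0f$ satisfies $\psi''+\mathcal A\psi=O(qw)$ in $L^2$. By the commutator bound, so do $\psi_<=\Theta(D/q)\psi$ and $\psi_>=\psi-\psi_<$.

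The tangential frequencies of $\psi_>$ exceed $q$ by a fixed factor. For small $Y_0$ we therefore have $-\langle\psi_>,\mathcal A\psi_>\rangle\ge q^2\|\psi_>\|^2/C$. Pairing the equation with $\psi_>$ gives $\|\psi_>\|=O(w/q)$ and $\|\psi_>'\|=O(w)$. Elliptic regularity then gives $\|\psi_>''\|=O(qw)$. Consequently
\[
\int\sup_Y|\psi_>'|^2ds\le2\|\psi_>'\|\,\|\psi_>''\|=O(qw^2),
\]
which bounds $\psi_>/Y$.

For $Y\le R/q$ we have $G-1=O(1/q)$, so there $\psi_<''+(q^2-D^2)\psi_<=O(qw)$. The difference
\[
\varphi=\psi_<-Y\sinc\big(Y\sqrt{q^2-D^2}\big)\psi_<'(0)
\]
solves the same equation with zero Cauchy data. On its frequencies $q^2-D^2=O(q^2)$. Duhamel's formula gives $\int_0^{R/q}\|\varphi''\|_{L^2(ds)}dY=O(q^{1/2}w)$. Since $|\varphi|/Y\le\int_0^{R/q}|\varphi''|\,dY$, part (i) follows.

{\it Part (ii).} Let $\gamma$ be any fixed positive multiple of $qw$. We show that the sum over all eigenfunctions
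\begin{equation}
\mathcal P(g)=\sum_\nu\frac{\gamma\,|\langle u_\nu,g\rangle|^2}{(q_\nu^2-q^2)^2+\gamma^2}
\end{equation}
equals $\langle g,(q^2-D^2)_+^{1/2}g\rangle+o(q)$. The same then holds when $q^2$ is shifted by a fixed multiple of $qw$. In the variable $(q_\nu^2-q^2)/qw$, the quantities $\mathcal P/q$ are Poisson integrals of positive measures. If these tend to a constant, the measures tend to $1/\pi$ times that constant times Lebesgue measure. Applying this along subsequences gives Eq.~(\ref{compl}).

By Lemma~\ref{l1} on unit windows, $\mathcal P(g)\le Cq\|g\|^2$, and the terms with $|q_\nu-q|>Lw$ contribute $O(q/L)$. Factors $1+O(\delta)$ from the length element and the tilt of the normal may therefore be omitted.

Fix $\epsilon>0$. Take $\chi=1$ on the support of $g$, and $0\le\Theta\le1$ supported in $\eta^2\le1+\epsilon$. Part (i) at $Y=0$, with $Lw$ in place of $w$, shows by duality that $\mathcal P(\chi(1-\Theta(D/q))g)=o(q)$. So we may replace $g$ by $\chi\Theta(D/q)g$. Then $\|D^jg\|=O(q^j)$, and the frequencies of $g$ satisfy $D^2\le(1+\epsilon)q^2$ up to negligible commutator errors.

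Let $f$ solve $(\Delta+q^2+i\gamma)f=0$ in the billiard, with $f=g$ on the wall. By Green's formula its expansion coefficients are $\langle u_\nu,g\rangle/(q_\nu^2-q^2-i\gamma)$, and
\begin{equation}
\mathcal P(g)=\gamma\|f\|^2=\im\langle g,f'(0)\rangle .
\label{flux}
\end{equation}
In particular $\|f\|=O(w^{-1/2})$. Subtracting $g(s)\chi_0(qY)$ and using elliptic regularity, we get $\|\partial^jf\|=O(q^jw^{-1/2})$ in the strip for $j\le2$. Let $\psi=\chi_1\chi_0f$, where the cut-off $\chi_1(s)$ equals 1 near the support of $g$. Then
\[
\psi''+(\mathcal A+i\gamma)\psi=O(qw^{-1/2}),\qquad\psi(0)=g .
\]

Put $P=q\beta(D/q)$, where $\beta>0$ is smooth, constant outside a compact set, and satisfies $\epsilon\le\beta^2-(1-\eta^2)_+\le2\epsilon$. With scalar products in $L^2(ds)$, define
\[
J(Y)=\|\psi'\|^2+\langle\psi,\mathcal A\psi\rangle-2\im\langle P\psi,\psi'\rangle .
\]
We differentiate, use the equation and integrate over $Y$. The source, $\partial_YG$ and $[P,G]$ each contribute $O(q^2/w)$. Hence
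\begin{align*}
J(0)&=2\gamma\int\big(\im\langle\psi,\psi'\rangle-\langle\psi,P\psi\rangle\big)dY+o(q^2)\\
&\le\gamma\int\big(\langle\psi',P^{-1}\psi'\rangle-\langle\psi,P\psi\rangle\big)dY+o(q^2).
\end{align*}
An integration by parts gives
\begin{multline*}
\int\langle\psi',P^{-1}\psi'\rangle dY=\re\int\langle P^{-1}\psi,\mathcal A\psi\rangle dY\\
-\re\langle P^{-1}g,\psi'(0)\rangle+O(1/w).
\end{multline*}
Now $q^2-D^2\le P^2$, $|G-1|\le CY_0$ and $P\ge q\sqrt\epsilon$. Therefore
\[
J(0)\le CY_0\epsilon^{-1/2}q^2+C_\epsilon w\|\psi'(0)\|+o(q^2),
\]
with $C$ independent of $Y_0$ and $\epsilon$. On the other hand,
\[
J(0)=\|\psi'(0)-iPg\|^2-\langle g,(P^2+D^2-q^2)g\rangle ,
\]
and the last scalar product is at most $[3\epsilon+o(1)]q^2$. Choosing $Y_0=\epsilon^{3/2}$ and using $w\ll q$, we obtain $\|\psi'(0)-iPg\|\le C\sqrt\epsilon\,q$ for large $q$. Inserting this in Eq.~(\ref{flux}) and letting $\epsilon\to0$ completes the proof. \hfill$\square$

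\end{document}
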